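\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\ve}{\epsilon}

\newtheorem{stat}{Statement}[section]
\newtheorem{proposition}[stat]{Proposition}
\newtheorem{corollary}[stat]{Corollary}
\newtheorem{theorem}[stat]{Theorem}
\newtheorem{lemma}[stat]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[stat]{Definition}
\newtheorem{example}[stat]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A short proof of the noise excitation theorems for
fractional stochastic heat equations.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ solve $\partial_t u=\sL u+\lambda\sigma(u)\dot F$ on a ball, where
$\sL$ generates a killed $\alpha$-stable process and $\sigma$ grows linearly.
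Foondun, Tian and Liu found the growth of $\E|u_t(x)|^2$ as
$\lambda\to\infty$, both for space-time white noise and for noise with a Riesz
correlation. We prove their two theorems by one short argument: on a small
ball whose radius depends on $\lambda$, a lower bound for the two-point
function doubles at regular time intervals. The proof needs no iterated
integrals, renewal lemmas or sharp Dirichlet heat kernel estimates. We also
prove that the solution is nonnegative, which justifies a sign condition left
implicit in the original treatment of coloured noise.

\vskip .2cm
\noindent{\it Keywords:} Stochastic heat equation, fractional Laplacian,
excitation index.

\noindent{\it AMS subject classification:} Primary: 60H15; Secondary: 60G52.
\end{abstract}

\section{Introduction and main results.}

The basic example of noise excitation is the equation
\[
\partial_t u_t(x)=\tfrac12\partial_{xx}u_t(x)+\lambda u_t(x)\dot w(t,x),
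\qquad u_t(0)=u_t(1)=0,
\]
on the unit interval, driven by a space-time white noise $\dot w$.
Khoshnevisan and Kim \cite{KK} asked how fast its energy grows with $\lambda$.
Foondun and Joseph \cite{FJ} showed that the logarithm of the energy is
$\lambda^{4+o(1)}$, and conjectured the exponent for the fractional Laplacian
and coloured noise. Foondun, Tian and Liu \cite{FTL} established this
exponent. The purpose of this note is to give a simpler proof of their
theorems.

Let $D:=B(0,R)\subset\R^d$ and $0<\alpha\le2$. Write $\sL$, $p_D(t,x,y)$ and
$P_t$ for the generator, transition density and semigroup of the rotationally
symmetric $\alpha$-stable process killed on leaving $D$. The equation is
\begin{equation}\label{eq}
\left|\begin{aligned}
&\partial_t u_t(x)=\sL u_t(x)+\lambda\sigma(u_t(x))\dot F(t,x),&&x\in D,\\
&u_t(x)=0,&&x\notin D,
\end{aligned}\right.
\end{equation}
where $\lambda>0$ and $\dot F$ is a centred Gaussian noise. The initial
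function $u_0$ is nonrandom, bounded, nonnegative, and positive on a set of
positive measure. The function $\sigma:\R\to\R$ is continuous, and for some
$0<l_\sigma\le L_\sigma<\infty$,
\begin{equation}\label{sigma}
l_\sigma|z|\le|\sigma(z)|\le L_\sigma|z|\quad\text{for all }z\in\R.
\end{equation}
A {\it mild solution}, in the sense of Walsh \cite{Walsh}, is a predictable
field such that
\begin{equation}\label{mild}
u_t(x)=P_tu_0(x)+\lambda\int_0^t\!\int_D p_D(t-s,x,y)\sigma(u_s(y))F(\d s\,\d y)
\end{equation}
almost surely for each $(t,x)$, and
\begin{equation}\label{moments}
\sup_{0\le t\le T}\ \sup_{x\in D}\E|u_t(x)|^2<\infty\quad\text{for all }T>0.
\end{equation}
This is the setting of \cite{FTL}, where the boundedness of $u_0$ appears as
the case $t=0$ of \eqref{moments}. For Lipschitz $\sigma$ and the noises
below, there is exactly one mild solution; see \cite{Walsh,Dalang}. Our proofs
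apply to any mild solution and make no use of a Lipschitz condition.

The first theorem concerns white noise.

\begin{theorem}[{\cite[Theorem 1.1]{FTL}}]\label{white}
Let $d=1<\alpha$ and let $\dot F$ be space-time white noise. For all $t>0$ and
$x\in D$,
\[
\lim_{\lambda\to\infty}\frac{\log\log\E|u_t(x)|^2}{\log\lambda}
=\frac{2\alpha}{\alpha-1}.
\]
\end{theorem}

\begin{definition}
The {\it energy} of $u$ and its {\it excitation index} at time $t$ are
\[
\sE_t(\lambda):=\Big(\int_D\E|u_t(x)|^2\,\d x\Big)^{1/2},\qquad
e(t):=\lim_{\lambda\to\infty}\frac{\log\log\sE_t(\lambda)}{\log\lambda}.
\]
\end{definition}

\begin{corollary}\label{cor:white}
In the setting of Theorem \ref{white}, $e(t)=2\alpha/(\alpha-1)$ for all $t>0$.
\end{corollary}

The second theorem concerns the coloured noise with covariance
\begin{equation}\label{riesz}
\E[\dot F(t,x)\dot F(s,y)]=\delta_0(t-s)\,|x-y|^{-\beta},
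\qquad 0<\beta<\alpha\wedge d.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.4]{FTL}}]\label{coloured}
Let $\dot F$ satisfy \eqref{riesz}. For all $t>0$ and $x\in D$,
\[
\lim_{\lambda\to\infty}\frac{\log\log\E|u_t(x)|^2}{\log\lambda}
=\frac{2\alpha}{\alpha-\beta}.
\]
\end{theorem}

\begin{corollary}\label{cor:coloured}
In the setting of Theorem \ref{coloured}, $e(t)=2\alpha/(\alpha-\beta)$ for
all $t>0$.
\end{corollary}

We put $\beta:=1$ for white noise, and $\theta:=2\alpha/(\alpha-\beta)$ for
both noises. The proof gives a little more than the statements above: for
large $\lambda$, the quantity $\log\E|u_t(x)|^2$ lies between two constant
multiples of $\lambda^\theta t$.

The difficulty is in the lower bound. The argument of \cite{FTL} starts from
the sharp Dirichlet heat kernel estimates of \cite{BGR}. It treats white noise
by fractional renewal inequalities and the asymptotics of the Mittag-Leffler
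function. For coloured noise it expands the second moment into a series and
localises a $k$-fold space-time integral for every $k$; the whole space is
treated in \cite{FLO}. Later papers obtain finer bounds, again through sharp
kernel estimates and series. Nualart \cite{Nualart} does so on the ball, with
$\sigma(z)=z$ in the coloured case. Candil, Chen and Lee \cite{CCL} do so for
second order operators on Lipschitz domains, with $\sigma(z)=z$ or
$\sigma(z)\ge l_\sigma|z|$ in the lower bounds. The ingredients of the present
proof, and their origins, are as follows.

\begin{itemize}
\item We bound $\E[u_s(z)u_s(z')]$ from below for $z,z'$ in a single ball of
radius $r$. After a time $2r^\alpha$, any such bound is multiplied by
$c\lambda^2r^{\alpha-\beta}$. We choose $r$ so that this factor equals $2$,
and the lower bound follows by induction. The closest earlier argument we know
is that of Foondun and Nualart \cite[Section 5]{FN}, who take the infimum of a
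two-point function over a fixed interior ball to study large times. Optimising
the radius of a confining ball is familiar from lower bounds for the linear
equation; see \cite{HHNT} and, recently, \cite{BCCK}.

\item At that one scale, the heat kernel bound we need follows from scaling
and strict positivity. The upper bound on the moment takes a few lines with an
exponentially weighted norm, as in \cite{FK}.

\item For coloured noise, one needs
$\E[\sigma(u_s(y))\sigma(u_s(y'))]\ge l_\sigma^2\E|u_s(y)u_s(y')|$. This is
used in \cite[Proposition 4.3]{FTL}, but it does not follow from \eqref{sigma}
alone when $\sigma$ changes sign. It does follow once $u\ge0$. We know of no
reference for nonnegativity in exactly this setting (compare the discussion in
\cite[Section 1]{CCL}), so we prove it by a classical method. This step is
unnecessary if the noise is white or if $\sigma$ has one sign.
\end{itemize}

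Section 2 contains two estimates on the heat kernel. Section 3 proves the
upper and lower bounds for both noises, the latter under a sign condition that
is trivial for white noise. Section 4 verifies that condition for coloured
noise, and Section 5 records two extensions. The letter $c$ stands for positive
constants that may change from line to line, while $c_1,\dots,c_4$ keep their
values. All of them depend only on $d,\alpha,\beta,l_\sigma,L_\sigma$.

\section{Preliminaries.}

We use only the following basic properties of the density $p_U$ of the stable
process killed on leaving an open ball $U$. See \cite[Chapter 2]{CZ} for
$\alpha=2$, and \cite[Section 2]{CS} and \cite[Section 2]{BGR} for $\alpha<2$.

\begin{itemize}
\item[(a)] $p_U(t,x,y)$ is symmetric in $x,y$, and is continuous and strictly
positive on $(0,\infty)\times U\times U$.
\item[(b)] $p_U(t,x,y)\le ct^{-d/\alpha}$ and $\int_Up_U(t,x,y)\,\d y\le1$.
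The associated operators form a strongly continuous contraction semigroup on
$L^2(U)$.
\item[(c)] $p_U\le p_{U'}$ if $U\subset U'$, and
$p_{x+rU}(r^\alpha t,x+ry,x+rz)=r^{-d}p_U(t,y,z)$.
\end{itemize}

Let $\mu$ be the spatial covariance measure of the noise on $D\times D$. Thus
$\mu(\d y\,\d y')=\delta_y(\d y')\,\d y$ for white noise, and
$\mu(\d y\,\d y')=|y-y'|^{-\beta}\d y\,\d y'$ for coloured noise. For a
predictable field $\Phi$, set
\[
(J\Phi)_t(x):=\int_0^t\!\int_Dp_D(t-s,x,y)\Phi_s(y)F(\d s\,\d y).
\]
These integrals are centred, and Walsh's isometry reads
\begin{multline}\label{iso}
\E[(J\Phi)_t(x)(J\Phi)_t(x')]\\
=\int_0^t\!\iint p_D(s,x,y)p_D(s,x',y')\,
\E[\Phi_{t-s}(y)\Phi_{t-s}(y')]\,\mu(\d y\,\d y')\,\d s.
\end{multline}

\begin{lemma}\label{lem:upper}
There is a constant $c_1$ such that, whenever the right side is finite,
\[
\E|(J\Phi)_t(x)|^2\le c_1\int_0^ts^{-\beta/\alpha}
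P_s\big[\E\Phi_{t-s}^2\big](x)\,\d s.
\]
\end{lemma}

\begin{proof}
Take $x'=x$ in \eqref{iso}. For white noise, bound one of the two kernels by
$cs^{-1/\alpha}$. For coloured noise, use
$2|\Phi(y)\Phi(y')|\le\Phi(y)^2+\Phi(y')^2$ and the symmetry in $y,y'$. It then
suffices to note that, by (b),
\[
\int_D\frac{p_D(s,x,y')}{|y-y'|^{\beta}}\,\d y'
\le cs^{-d/\alpha}\int_{|z|\le s^{1/\alpha}}\frac{\d z}{|z|^{\beta}}
+s^{-\beta/\alpha}\le c_1s^{-\beta/\alpha}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lower}
There is a constant $c_2$ with the following property. If $B(x,2r)\subset D$
and $B:=B(x,r)$, then for all $z,z'\in B$,
\[
\int_{r^\alpha}^{2r^\alpha}\!\iint_{B\times B}
p_D(s,z,y)p_D(s,z',y')\,\mu(\d y\,\d y')\,\d s\ge c_2r^{\alpha-\beta}.
\]
\end{lemma}

\begin{proof}
By (a), $p_{B(0,2)}$ has a positive minimum on the compact set
$[1,2]\times\overline{B(0,1)}\times\overline{B(0,1)}$. Hence, by (c),
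\[
p_D(s,z,y)\ge p_{B(x,2r)}(s,z,y)\ge cr^{-d}
\quad\text{for }z,y\in B,\ r^\alpha\le s\le2r^\alpha.
\]
For both noises, scaling gives $\mu(B\times B)=cr^{2d-\beta}$. The integral is
therefore at least $c\,r^\alpha r^{-2d}r^{2d-\beta}$.
\end{proof}

\section{Proofs of Theorem \ref{white} and Corollary \ref{cor:white}}

In the two propositions of this section, the noise may be white or coloured.
Define $\gamma>0$ by
\begin{equation}\label{gamma}
c_1\lambda^2L_\sigma^2\int_0^\infty e^{-\gamma s}s^{-\beta/\alpha}\,\d s=\frac14.
\end{equation}
The integral equals $c\gamma^{-(\alpha-\beta)/\alpha}$, so
$\gamma=c_3\lambda^\theta$.

\begin{proposition}\label{prop:upper}
For all $\lambda,t>0$ and $x\in D$,
\[
\E|u_t(x)|^2\le2\|u_0\|_\infty^2\exp(c_3\lambda^\theta t).
\]
\end{proposition}

\begin{proof}
The number $N:=\sup_{s\le t}\sup_{y\in D}e^{-\gamma s}\E|u_s(y)|^2$ is finite
by \eqref{moments}. Take second moments in \eqref{mild}, and apply Lemma
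\ref{lem:upper}, \eqref{sigma} and \eqref{gamma}. This gives
$N\le\|u_0\|_\infty^2+N/4$, and so $N\le2\|u_0\|_\infty^2$.
\end{proof}

The lower bound uses the sign condition
\begin{equation}\label{sign}
\sigma(u_s(y))\,\sigma(u_s(y'))\ge0\ \text{ a.s.,\quad for
$(\d s\otimes\mu)$-almost every }(s,y,y').
\end{equation}

\begin{proposition}\label{prop:lower}
Assume \eqref{sign}. Given $t>0$ and $0<\ve<R$, there are $g,\lambda_0>0$ such
that for all $\lambda\ge\lambda_0$ and $x\in B(0,R-\ve)$,
\[
\E|u_t(x)|^2\ge\tfrac12g^2\exp(c_4\lambda^\theta t).
\]
\end{proposition}

\begin{proof}
Put $K_s(z,z'):=\E[u_s(z)u_s(z')]$. By \eqref{sign} and \eqref{sigma}, we have
$\E[\sigma(u_s(y))\sigma(u_s(y'))]\ge l_\sigma^2|K_s(y,y')|$ almost
everywhere. So \eqref{mild} and \eqref{iso} give, for all $s>0$ and
$z,z'\in D$,
\begin{multline}\label{two-point}
K_s(z,z')\ge P_su_0(z)\,P_su_0(z')\\
+\lambda^2l_\sigma^2\int_0^s\!\iint p_D(\tau,z,y)p_D(\tau,z',y')\,
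|K_{s-\tau}(y,y')|\,\mu(\d y\,\d y')\,\d\tau.
\end{multline}
By (a) and (b), $P_su_0(z)$ is positive and continuous on $(0,\infty)\times D$.
Therefore
\[
g:=\min\{P_su_0(z):\ t/2\le s\le t,\ |z|\le R-\ve/2\}
\]
is positive, and it does not depend on $\lambda$. Define $r$ and $h$ by
\[
c_2\lambda^2l_\sigma^2\,r^{\alpha-\beta}=2,\qquad
h:=r^\alpha=c\lambda^{-\theta}.
\]
Let $\lambda$ be so large that $r\le\ve/2$. Then $B(x,2r)\subset D$, and
$B:=B(x,r)$ lies in $B(0,R-\ve/2)$. We claim that for every integer $n\ge0$,
\begin{equation}\label{doubling}
K_s(z,z')\ge2^ng^2\quad\text{whenever }z,z'\in B\text{ and }t/2+2nh\le s\le t.
\end{equation}

For $n=0$, keep only the first term on the right of \eqref{two-point}. Now
assume \eqref{doubling} for some $n$, and let $t/2+2(n+1)h\le s\le t$. Keep
only the part of the integral in \eqref{two-point} where $h\le\tau\le2h$ and
$y,y'\in B$. There $K_{s-\tau}(y,y')\ge2^ng^2$, so Lemma \ref{lem:lower} yields
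\[
K_s(z,z')\ge\lambda^2l_\sigma^2\cdot c_2r^{\alpha-\beta}\cdot2^ng^2=2^{n+1}g^2.
\]
This proves \eqref{doubling}. Taking $s=t$, $z=z'=x$ and
$n=\lfloor t/(4h)\rfloor$ gives $\E|u_t(x)|^2\ge\frac12g^2\,2^{t/(4h)}$, which
is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{white}]
For white noise, $\mu$ is carried by the diagonal $y=y'$, so \eqref{sign}
holds. Fix $t>0$ and $0<\ve<R$. The two propositions show that, for all large
$\lambda$,
\begin{equation}\label{two-sided}
\tfrac12c_4\lambda^\theta t
\le\log\inf_{x\in B(0,R-\ve)}\E|u_t(x)|^2
\le\log\sup_{x\in D}\E|u_t(x)|^2\le2c_3\lambda^\theta t.
\end{equation}
Take logarithms, divide by $\log\lambda$ and let $\lambda\to\infty$. Since
$\ve$ is arbitrary, this covers every $x\in D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:white}]
The squared energy is at least $|B(0,R-\ve)|$ times the infimum in
\eqref{two-sided}, and at most $|D|$ times the supremum. Hence $e(t)=\theta$.
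\end{proof}

\section{Proofs of Theorem \ref{coloured} and Corollary \ref{cor:coloured}}

Only \eqref{sign} remains to be checked, and for this we show that $u\ge0$. We
keep finitely many modes of the noise and apply It\^o's formula to the square
of the negative part. This method is classical; see \cite{DMP,MS}. We apply
It\^o's formula along the semigroup, as in \cite{DJR}.

\begin{proposition}\label{prop:positive}
Let $\dot F$ satisfy \eqref{riesz}. Then $u_t(x)\ge0$ almost surely, for
almost every $(t,x)$.
\end{proposition}

\begin{proof}
Set $b:=\lambda\sigma(u)/u$ where $u\ne0$, and $b:=0$ elsewhere. Then $b$ is
predictable, $|b|\le\lambda L_\sigma$, and $u_t=P_tu_0+J(bu)_t$. Fix $T>0$,
write $\|\cdot\|$ for the norm of $L^2(D)$, and let $H$ be the Hilbert space of
predictable fields with
\[
\|\Phi\|_H^2:=\int_0^Te^{-\gamma t}\,\E\|\Phi_t\|^2\,\d t<\infty.
\]
By \eqref{moments}, $u\in H$. Integrating Lemma \ref{lem:upper} in $x$ and $t$,
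and using \eqref{gamma}, we get
\begin{equation}\label{contraction}
\|J(b\Phi)\|_H\le\tfrac12\|\Phi\|_H.
\end{equation}

{\it Step 1: finitely many modes.} By Gram--Schmidt, choose
$\varphi_1,\varphi_2,\ldots\in C_c(D)$ that form an orthonormal basis of the
completion of $C_c(D)$ under
$\langle\phi,\psi\rangle:=\iint\phi(y)\psi(y')\,\mu(\d y\,\d y')$. The
processes $W^j_t:=\int_0^t\int_D\varphi_j\,\d F$ are independent Brownian
motions, and a Walsh integral $\iint\Psi\,\d F$ equals the $L^2$-convergent sum
$\sum_j\int\langle\Psi_s,\varphi_j\rangle\,\d W^j_s$; see
\cite[Section 2]{DQ}. Thus
\[
(J\Phi)_t=\sum_{j\ge1}\int_0^tP_{t-s}[f_j\Phi_s]\,\d W^j_s,\qquad
f_j(y):=\int_D\frac{\varphi_j(y')}{|y-y'|^{\beta}}\,\d y'.
\]
Each $f_j$ is bounded, because $\beta<d$. The terms of the series are
orthogonal in $H$, so its partial sums $J_n\Phi$ satisfy
$\|J_n\Phi\|_H\le\|J\Phi\|_H$ and $J_n\Phi\to J\Phi$ in $H$. By
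\eqref{contraction} and the contraction principle, the equation
$v_t=P_tu_0+J_n(bv)_t$ has a solution $v^n\in H$, and
\[
\|v^n-u\|_H\le\tfrac12\|v^n-u\|_H+\|(J_n-J)(bu)\|_H.
\]
Hence $v^n\to u$ in $H$, and it is enough to prove that $v^n\ge0$.

{\it Step 2: the negative part.} Fix $n$, and let $A$ be a constant bounding
$|a^j|$, where $a^j:=f_jb$ and $j\le n$. Let $v$ be the version of $v^n$ for
which
\[
v_t=P_tu_0+\sum_{j\le n}\int_0^tP_{t-\tau}[a^j_\tau v_\tau]\,\d W^j_\tau
\quad\text{for every }t\le T.
\]
Fix $t$ and stop the integrals on the right at time $s\le t$. For almost every
$x$ this defines a continuous square integrable martingale $M_s(x)$, and
$M_s=P_{t-s}v_s$ by the semigroup property. It\^o's formula applies to the
function $(z^-)^2$, where $z^-:=\max(-z,0)$; to see this, approximate its
second derivative $2\cdot1_{\{z<0\}}$ boundedly by continuous functions. Apply
it to $M(x)$ on $[t',t]$, take expectations and integrate in $x$:
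\[
\E\|v_t^-\|^2=\E\|(P_{t-t'}v_{t'})^-\|^2+\sum_{j\le n}\int_{t'}^t
\E\big\|1_{\{P_{t-s}v_s<0\}}P_{t-s}[a^j_sv_s]\big\|^2\,\d s.
\]
The first term on the right is at most $\E\|v_{t'}^-\|^2$, since
$(P_s\phi)^-\le P_s[\phi^-]$. Divide $[0,t]$ into $k$ equal intervals and add
the resulting inequalities. As $v_0=u_0\ge0$, we obtain
\begin{equation}\label{negative}
\E\|v_t^-\|^2\le\sum_{j\le n}\int_0^t
\E\big\|1_{\{P_\delta v_s<0\}}P_\delta[a^j_sv_s]\big\|^2\,\d s,
\end{equation}
where $\delta=\delta_k(s)\le t/k$ is the distance from $s$ to the next point of
the division.

On the set $\{P_\delta v_s<0\}$ we have $|v_s|\le v_s^-+|P_\delta v_s-v_s|$.
The norm on the right of \eqref{negative} is therefore at most
\[
A\|v_s^-\|+A\|P_\delta v_s-v_s\|+\|P_\delta[a^j_sv_s]-a^j_sv_s\|.
\]
Each of the last two terms is at most $2A\|v_s\|$, and tends to $0$ as
$k\to\infty$ by (b). Dominated convergence gives
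\[
\E\|v_t^-\|^2\le nA^2\int_0^t\E\|v_s^-\|^2\,\d s\quad\text{for all }t\le T,
\]
and Gronwall's lemma shows that $v^-=0$.
\end{proof}

\begin{proof}[Proofs of Theorem \ref{coloured} and Corollary \ref{cor:coloured}]
The function $\sigma$ is continuous and has no zero in $(0,\infty)$, so it does
not change sign on $[0,\infty)$. Since $\mu$ is absolutely continuous,
Proposition \ref{prop:positive} implies \eqref{sign}. Propositions
\ref{prop:upper} and \ref{prop:lower} then give \eqref{two-sided} with
$\theta=2\alpha/(\alpha-\beta)$. Both statements follow from \eqref{two-sided}
as in Section 3.
\end{proof}

\section{Some extensions.}

The proofs use no information on $p_D$ near the boundary, and little about the
noise. We note two consequences.

\begin{example}
Properties (a)--(c) hold for every bounded connected open set. Both theorems
and both corollaries therefore remain true when $D$ is any such set, however
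rough its boundary. In Proposition \ref{prop:lower}, replace $B(0,R-\ve)$ by
$\{x:\mathrm{dist}(x,D^c)>\ve\}$, and take the minimum defining $g$ over the
points $z$ with $\mathrm{dist}(z,D^c)\ge\ve/2$. Nothing else changes.
\end{example}

\begin{example}
The Riesz kernel in \eqref{riesz} may be replaced by any correlation function
$f(x-y)$ lying between two positive multiples of $|x-y|^{-\beta}$. The upper
bound on $f$ gives Lemma \ref{lem:upper} and the boundedness of the $f_j$. The
lower bound gives $\mu(B\times B)\ge cr^{2d-\beta}$, which is all that Lemma
\ref{lem:lower} needs. The constants now depend on $f$ as well, and the index
is again $2\alpha/(\alpha-\beta)$.
\end{example}

\end{document}
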